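\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}

\title{A Short Proof of the Matching Bound for Envy-Free Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Qi and Saberi showed that approximate envy-free cake cutting with
$d+1$ players and $d$ cuts has oracle complexity
$\Theta((1/\epsilon)^{d-1})$ for every fixed $d\ge2$. Their lower bound
is derived from a theorem of Chen and Deng on direction-preserving
functions. We give a short direct proof that assumes only Sperner's
lemma and Kuhn's triangulation. The hard instances come from two
one-line retractions of a cube onto a facet, which work in every
dimension. The same construction gives PPAD-hardness.
\end{abstract}

\section{Introduction}

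A cake, modeled by $[0,1]$, is to be shared by $d+1$ players with
different tastes. It can always be cut into $d+1$ intervals and handed
out so that no player would rather have another's
piece~\cite{Stromquist,Su}. How many questions must the players answer
before such a division can be located to precision $1/N$?

Deng, Qi and Saberi~\cite[Theorem 4]{DQS} found the answer:
$\Theta(N^{d-1})$. Their upper bound is a bisection argument. The
difficulty lies in the lower bound, which rests on earlier work on
Brouwer fixed points. Hirsch, Papadimitriou and Vavasis~\cite{HPV}
introduced the idea of hiding a fixed point at the end of a long tube.
Chen and Deng~\cite{CD08} obtained the tight exponent $d-1$ for zeros of
direction-preserving functions, which take the values
$0,\pm e_1,\dots,\pm e_d$. The proof in~\cite{DQS} quotes that theorem,
converts the functions into colorings of a cube, and embeds the cube in
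the simplex of cuts.

One ingredient of this chain already has a short proof: it is hard to
find the end of a path in a grid graph, as shown by Gerbner, Keszegh,
P\'alv\"olgyi, Rote and Wiener~\cite{GKPRW}. The laborious ingredient is
to realize a winding path in dimension $d$ without creating a solution
at any bend. Chen and Teng~\cite{CT}, for instance, in their randomized
lower bound, first reroute the path so that all its turns belong to a
prescribed list, and then build a direction-preserving function around
it.

We replace this ingredient, and the reductions that follow it, by a
direct coloring of the simplex. Here is an outline.

\paragraph{Lower bound:} We fill a small cube by copying the colors of
the facet through which the path enters. At a bend the copying map is
\[
 (x_1,x_2,x_3,\dots,x_d)\longmapsto(0,\max\{x_1,x_2\},x_3,\dots,x_d).
\]
This map does not increase distances, so it creates no solution,
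whatever the colors are. The cross-section may leave the cube reflected
or rotated. We never correct this, because an adversary who builds the
path from its start can simply pass on whichever cross-section arrives.
Thus there is no list of turns, no induction on the dimension and no
vector field. The adversary itself is not new. It is essentially the one
in~\cite{GKPRW}, and its rule of retreating into the largest component
goes back to Llewellyn, Tovey and Trick~\cite{LTT}.

\paragraph{Upper bound:} We include the algorithm of~\cite{DQS} in
condensed form, so that both halves of the theorem are proved here.

\paragraph{The model:} As in the discrete problem of~\cite{DQS}, a
player's choice may depend on the whole cut; see the discussion
in~\cite{HR}. We prove the bound for that problem and for Lipschitz
utilities of the same generality. Appendix~A.2 shows that this
generality is needed for the query bound to hold when $d\ge4$.

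\section{Colorings and Triangulation}

Throughout, $d\ge2$ is fixed, and implied constants depend only on $d$.
Algorithms are deterministic. An oracle call or an arithmetic operation
takes one step.

Let $V$ be the set of nonnegative integer vectors $x=(x_0,\dots,x_d)$
with sum $N$. We identify $x$ with $(x_1,\dots,x_d)\in\mathbb Z^d$. A map
$C:V\to\{0,\dots,d\}$ is a \emph{Sperner coloring} if $C(x)=j$ implies
$x_j>0$. A set is \emph{fully colored} if all $d+1$ colors occur on it.

\begin{defi}
A \emph{cluster} is a subset of $\mathbb Z^d$ on which each of
$x_1,\dots,x_d$ varies by at most one. A coloring of a set
$A\subseteq\mathbb Z^d$ is \emph{safe} if no cluster contained in $A$ is
fully colored.
\end{defi}

\subsection{Base Cells}

In the coordinates $t_k=x_0+\dots+x_{k-1}$, the set $V$ consists of the
integer points of the simplex $\Delta=\{0\le t_1\le\dots\le t_d\le N\}$.
The hyperplanes $t_k=c$ and $t_k-t_l=c$, for $c\in\mathbb Z$, divide
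$\Delta$ into simplices called \emph{base cells}. This is Kuhn's
triangulation~\cite{Kuhn}. The vertices of a base cell arise from one
integer point by increasing $t_1,\dots,t_d$ by one, one at a time, in
some order.

Each of $x_0,\dots,x_d$ varies by at most one on a base cell, so its
vertices form a cluster. Sperner's lemma~\cite{Sperner} states that
under any Sperner coloring the number of fully colored base cells is
odd.

\section{Finding a Fully Colored Cluster in the Oracle Model}

In this section an algorithm may ask for the value of an unknown Sperner
coloring at any point of $V$.

\subsection{The Upper Bound}

\begin{lemm}\label{upper}
A fully colored base cell can be found in time $O(N^{d-1})$.
\end{lemm}

\begin{proof}
Let $R$ be an axis-parallel cube of side $L$ with integer corners, in
the coordinates $t$. Its \emph{index} is the parity of the number of
fully colored base cells in $R$. Call a $(d-1)$-dimensional face of a
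base cell a \emph{door} if its colors are $0,\dots,d-1$. A fully colored
cell has one door, and any other cell has zero or two. Hence the index
is the parity of the number of doors that belong to exactly one base
cell in $R$. These doors lie on the at most $3d+1$ hyperplanes bounding
$R$ and $\Delta$, each of which contains $O(L^{d-1})$ integer points of
$R$. So the index can be computed in time $O(L^{d-1})$.

Start with $R=[0,2^k]^d$, where $N\le2^k<2N$. Its index is odd by
Sperner's lemma. Split $R$ into $2^d$ cubes of half the side, keep one
of odd index, and repeat. On reaching a unit cube, inspect its at most
$d!$ cells. The total time is
$O(\sum_{i\le k}2^{i(d-1)})=O(N^{d-1})$.
\end{proof}

\subsection{Carrying a Pattern through a Block}

From now on we use the coordinates $x_1,\dots,x_d$, and we call the
color $d$ \emph{blank}. A \emph{block} is a translate of
$\{0,1,2,3\}^d$. It has $2d$ facets, and the \emph{rim} of a facet is
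the set of its points that lie on another facet. A \emph{pattern} is a
safe coloring of a facet that is blank on the rim.

\begin{lemm}\label{extend}
Let $F\ne F'$ be facets of a block. Every pattern on $F$ extends to a
safe coloring of the block that is a pattern on $F'$ and is blank on all
facets other than $F$ and $F'$.
\end{lemm}

\begin{proof}
By symmetry, assume that the block is $\{0,1,2,3\}^d$, that
$F=\{x_1=0\}$, and that $F'$ is $\{x_1=3\}$ or $\{x_2=0\}$. In these two
cases put, respectively,\footnote{In cubical topology, maps that merge
two coordinates by taking their maximum are known as
connections~\cite{BH}.}
\[
 r(x)=(0,x_2,x_3,\dots,x_d),\qquad
 r(x)=(0,\max\{x_1,x_2\},x_3,\dots,x_d).
\]
Give $x$ the color of $r(x)$. The map $r$ fixes $F$ and sends clusters
to clusters, so this is a safe extension. It sends $F\cap F'$, and every
facet other than $F$ and $F'$, into the rim of $F$. All these points are
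therefore blank, and they include the rim of $F'$.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{cccc}
\cdot&\cdot&\cdot&\cdot\\ 0&0&0&0\\ 1&1&1&1\\ \cdot&\cdot&\cdot&\cdot
\end{array}
\hspace{3cm}
\begin{array}{cccc}
\cdot&\cdot&\cdot&\cdot\\ 0&0&0&\cdot\\ 1&1&0&\cdot\\ \cdot&1&0&\cdot
\end{array}
\]
\caption{The two extensions for $d=2$. The facet $F$ is the left column,
and dots are blank.}\label{fig}
\end{figure}

\subsection{The Hard Colorings}

Assume $N\ge5d$, and put $n=\lfloor N/(5d)\rfloor$ and
$Q=\{1,\dots,3n+1\}^d$. Since $d(3n+1)<N$, every point of $Q$ lies in
$V$ and has $x_0,\dots,x_d>0$. So any color is allowed on $Q$.

Cover $Q$ by the $n^d$ blocks $3v+\{1,2,3,4\}^d$, where
$v\in\{0,\dots,n-1\}^d$. Only these blocks are used below. Joining two
of them when they share a facet gives the grid graph of side $n$. Let
$S=V\setminus\{2,\dots,3n\}^d$ be the \emph{shell}. A cluster in $V$
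that is not contained in $S$ is contained in $Q$. Hence \emph{every
cluster in $V$ lies in the shell or in a block.}

We color the shell once and for all. If $x_d=0$ or
$x\in\{2,3\}^{d-1}\times\{1\}$, the color of $x$ is the least
$i\in\{1,\dots,d-1\}$ with $x_i\ge3$, or $0$ if there is none. All other
points of $S$ are blank.

\begin{lemm}\label{shell}
This coloring of $S$ satisfies the Sperner condition and is safe.
\end{lemm}

\begin{proof}
A blank point has $x_d\ge1$, a point of color $0<i<d$ has $x_i\ge3$, and
a point of color $0$ has $x_0\ge N-2(d-1)-1>0$.

Suppose a cluster in $S$ has the colors $0,\dots,d-1$. Its point of
color $0$ has $x_1,\dots,x_{d-1}\le2$ and $x_d\le1$, while its point of
color $0<i<d$ has $x_i\ge3$. So the cluster lies in
$\{2,3\}^{d-1}\times\{0,1,2\}$. The top layer of this set is outside
$S$, and the other two layers have no blank point.
\end{proof}

Let $B_1=\{1,2,3,4\}^d$, and let $F_0\subseteq S$ be its facet $x_d=1$.
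The only non-blank points of $S\cap Q$ are the points of $F_0$ off its
rim. In particular, $F_0$ carries a pattern.

A \emph{pipe} is a simple path $\gamma=(B_1,\dots,B_m)$ of blocks that
starts at $B_1$. Put $F_k=B_k\cap B_{k+1}$ for $1\le k<m$. We define a
coloring $C_\gamma$ of $V$ as follows. Color the shell as above. For
$k=1,\dots,m-1$ in turn, color $B_k$ by Lemma~\ref{extend} with
$F=F_{k-1}$ and $F'=F_k$. Leave all remaining points blank.

\begin{lemm}\label{pipe}
The coloring $C_\gamma$ is a well-defined Sperner coloring. It is safe
on the shell and on every block except possibly $B_m$. Extending
$\gamma$ to a pipe $(B_1,\dots,B_{m'})$ changes no color on the shell or
on any block other than $B_m,\dots,B_{m'}$.
\end{lemm}

\begin{proof}
The shell and the blocks overlap only in points of facets. Each rule
above makes such a point blank, unless it is a point of some $F_k$ off
the rim. In that case it lies only in $B_k$ and $B_{k+1}$, or only in
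$S$ and $B_1$ if $k=0$, and both use the same pattern on $F_k$. So the
rules agree, and every block off the pipe is entirely blank. Safety and
the Sperner condition now follow from Lemmas~\ref{extend}
and~\ref{shell}. The last assertion holds because, for $k<m$, the
coloring of $B_k$ depends only on $B_1,\dots,B_{k+1}$.
\end{proof}

\subsection{The Lower Bound}

The following estimate appears in~\cite{GKPRW}. We prove it by the usual
congestion argument (see~\cite{Leighton}).

\begin{lemm}\label{giant}
If fewer than $n^{d-1}/(2d)$ vertices are deleted from the grid graph
$\{0,\dots,n-1\}^d$, then some remaining component has more than $n^d/2$
vertices.
\end{lemm}

\begin{proof}
Choose vertices $u,v$ of the full grid independently and uniformly. Walk
from $u$ to $v$ by correcting the coordinates in the order $1,\dots,d$.
The walk can contain a given vertex $w$ only if, for some $k$, $w$
agrees with $v$ before position $k$ and with $u$ after it. This has
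probability at most $d/n^{d-1}$. So the walk avoids all deleted vertices
with probability more than $1/2$. Hence some $u$ is still connected to
more than $n^d/2$ vertices.
\end{proof}

Call this component the \emph{giant}. Any two giants intersect, so the
giant can only shrink as more vertices are deleted.

\begin{lemm}\label{lower}
An algorithm that finds a fully colored cluster for every Sperner
coloring makes at least $n^{d-1}/(2d)-1$ queries in the worst case.
\end{lemm}

\begin{proof}
Suppose it always makes fewer. Regard each queried point as a cluster,
and regard the output as one last query. The adversary deletes at most
one block per query, so Lemma~\ref{giant} applies throughout. It
maintains a pipe $\gamma$ whose last block, and no other, belongs to the
giant $U$. Initially $\gamma=(B_1)$.

If a query lies in the shell, nothing changes. Otherwise the adversary
deletes a block containing the query, which leaves a giant
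$U'\subseteq U$. It then extends $\gamma$ by a shortest path within $U$
from its last block to $U'$. The result is a pipe that meets $U'$ only
in its last block. In both cases the adversary answers according to the
current $C_\gamma$.

Every earlier query lies in the shell or in a block outside $U$, so by
Lemma~\ref{pipe} the extension preserves all earlier answers. Thus the
final $C_\gamma$ agrees with the whole run. The output lies in the shell
or in a deleted block, and the last block of $\gamma$ is not deleted. By
Lemma~\ref{pipe} the output is not fully colored, a contradiction.
\end{proof}

Since $n=\Theta(N)$, Lemmas~\ref{upper} and~\ref{lower} give the
following.

\begin{theo}\label{sperner}
Finding a fully colored base cell of a Sperner coloring has time and
query complexity $\Theta(N^{d-1})$. So does finding a fully colored
cluster.
\end{theo}

\section{Preferences, Utilities and Envy-Free Cuts}

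A point $x\in V$ represents the cut whose pieces have lengths
$x_0/N,\dots,x_d/N$ from left to right. Player $i\in\{0,\dots,d\}$ has
an oracle that returns her preferred piece $P_i(x)$. She never chooses
an empty piece, so $P_i$ is a Sperner coloring. The next definition is
that of~\cite{DQS}.

\begin{defi}
A \emph{discrete envy-free cut} is a cluster
$\{x^{(0)},\dots,x^{(d)}\}\subseteq V$ for which there is a permutation
$\pi$ such that every player $i$ has $P_i(x^{(j)})=\pi(i)$ for some $j$.
It is \emph{affine} if $x_0$ also varies by at most one on it.
\end{defi}

In the continuous version, a cut is a real vector
$\ell=(\ell_0,\dots,\ell_d)\ge0$ with sum $1$, and an oracle returns the
utility $u_i(\ell,j)\ge0$ of piece $j$ to player $i$. We require that
$u_i(\ell,j)=0$ exactly when $\ell_j=0$, and that
\[
 |u_i(\ell,j)-u_i(\ell',j)|\le K\|\ell-\ell'\|_\infty .
\]
In particular $u_i(\ell,j)\le K\ell_j$. A cut $\ell$ with a permutation
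$\pi$ is \emph{$\epsilon$-envy-free} if
$u_i(\ell,\pi(i))\ge u_i(\ell,j)-\epsilon$ for all $i$ and $j$.

\section{Complexity of Cake Cutting}

We can now prove the main theorem.

\begin{theo}[matching bound]\label{main}
Fix $d\ge2$. For $d+1$ players, the time and query complexity of finding
\begin{enumerate}
\item[(a)] a discrete envy-free cut, affine or not, is
$\Theta(N^{d-1})$;
\item[(b)] an $\epsilon$-envy-free cut for $K$-Lipschitz utilities is
$\Theta((K/\epsilon)^{d-1})$, as $K/\epsilon\to\infty$.
\end{enumerate}
The lower bounds hold even when all players are identical.
\end{theo}

\begin{proof}
(a) We use the ownership labeling of Simmons and Su~\cite{Su}, on Kuhn's
triangulation as in~\cite{DQS}. Color $x$ by $P_i(x)$, where
$i\equiv t_1+\dots+t_d\pmod{d+1}$. This sum takes $d+1$ consecutive
values on the vertices of a base cell, so each player colors exactly one
of them. A fully colored base cell is therefore an affine discrete
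envy-free cut. Conversely, if every $P_i$ equals the same Sperner
coloring, then every discrete envy-free cut is a fully colored cluster.
Both bounds follow from Theorem~\ref{sperner}.

(b) For the upper bound, let $P_i(x)$ be the first $j$ maximizing
$u_i(x/N,j)$, and apply (a) with $N=\lceil2K/\epsilon\rceil$. Each
utility varies by at most $\epsilon/2$ on the resulting base cell, so
any of its vertices gives an $\epsilon$-envy-free cut.

For the lower bound, let $C$ be a Sperner coloring. Extend the indicator
function of color $j$ affinely over each base cell, and call the result
$w_j$. Then $\sum_jw_j=1$ and $0\le w_j(x)\le x_j$, since both hold at
the vertices. Put $\delta=1/(3d+3)$ and
\[
 f_j(x)=w_j(x)+\delta x_j/N .
\]
This function vanishes exactly when $x_j=0$. There are at most $d!$ base
cells up to translation, so $f_j$ is $c$-Lipschitz for some $c$
depending only on $d$. Take $N=\lfloor\delta K/(c\epsilon)\rfloor$, and
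give every player the $K$-Lipschitz utility
\[
 u(\ell,j)=\frac{K}{cN}\,f_j(N\ell).
\]
One value of $u$ can be computed with $d+1$ queries to $C$.

If $\ell$ is $\epsilon$-envy-free, the numbers $f_j(N\ell)$ differ by at
most $\delta$, so the numbers $w_j(N\ell)$ differ by at most $2\delta$.
The largest of the latter is at least $3\delta$, so all are positive.
Any base cell containing $N\ell$ is then fully colored, and
Theorem~\ref{sperner} applies.
\end{proof}

Lemmas~\ref{extend} and~\ref{shell} also give the companion result
of~\cite{DQS}. The proof is in Appendix~A.1.

\begin{theo}\label{ppad}
Fix $d\ge2$. If $N$ is given in binary and the $P_i$ are given by
circuits, then finding a discrete envy-free cut is PPAD-complete.
\end{theo}

\section{Discussion and Conclusion}

Like the theorem of~\cite{DQS}, our bound concerns deterministic
algorithms; for randomized fixed point computation see~\cite{CT}. When
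the utility of a piece depends on that piece alone, the problem behaves
differently. Lower bounds polynomial in $1/\epsilon$ are then known for
three or more non-monotone players~\cite{HR,HMR} and for seven or more
additive players~\cite{MS}.

\appendix
\section*{Appendix}

\subsection*{A.1 Proof of Theorem~\ref{ppad}}

\begin{proof}
An invalid choice by a circuit is read as the first nonempty piece. The
proof of Theorem~\ref{main}(a) reduces the problem to finding a fully
colored base cell, which is in PPAD~\cite{Papa}.

For hardness we start from the problem that defines PPAD. We are given a
loopless digraph on $\{0,\dots,M-1\}$ with in-degrees and out-degrees at
most one, whose neighbors are computed by circuits. The vertex $0$ starts
a path, and we must find another vertex of total degree one.

First let $d=2$ and $N=30M$, so that $n=3M$. Place vertex $u$ at the
diagonal point $(u,u)$, as in~\cite{FGHS}. Draw each arc $u\to v$
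horizontally from $(u,u)$ to $(v,u)$ and then vertically to $(v,v)$.
Each row and each column carries at most one segment. Hence two segments
meet only where one continues the other, or where they cross in their
interiors.

Magnify the drawing so that the point $(a,b)$ becomes the block indexed
by $(3a+1,3b+1)$. Remove the crossings as Chen and Deng do~\cite{CD09}:
drop the central block, and join the incoming half of each segment to
the outgoing half of the other through the corner block between them.
Finally, prepend the blocks $(0,0)$ and $(0,1)$ to the path that starts
at $(1,1)$. We obtain disjoint directed paths and cycles of blocks, in
which predecessors and successors can be computed in polynomial time.
Every end of a path, except $B_1$, identifies a solution.

Color the shell as before. On each facet crossed by a path or cycle, put
the pattern $2,0,1,2$, read from left to right as seen in the direction
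of travel. The shell already gives this pattern to $F_0$, entered from
below. Both maps of Lemma~\ref{extend} preserve left and right
(Figure~\ref{fig}). So the lemma fills each block that has an entrance
and an exit, safely and in agreement with these patterns. Leave all
other points blank. As in Lemma~\ref{pipe}, the result is a Sperner
coloring whose fully colored clusters lie in end blocks other than
$B_1$. It is computable in polynomial time, and we give it to every
player.

For $d>2$, color $x$ by the largest $j\ge3$ with $x_j>0$. If there is no
such $j$, use the planar coloring of $(x_0,x_1,x_2)$. The points of
colors $0,1,2$ in any solution then form a fully colored planar cluster.
\end{proof}

\subsection*{A.2 Why Choices Must Depend on the Whole Cut}

Suppose each player chooses according to a fixed ranking of the $O(N^2)$
nonempty grid intervals. This is the case if her utility depends only on
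the piece and she breaks ties to the left. Then $O(N^2\log N)$ queries
to the $P_i$ suffice, for every fixed $d$.

Indeed, predict each choice by a plurality vote among the rankings
consistent with that player's answers so far. Solve the predicted
instance, and test the solution with $d+1$ queries. A failed test
eliminates at least half of the remaining rankings of some player, and
each player starts with $2^{O(N^2\log N)}$ rankings. So for $d\ge4$ no
$\Omega(N^{d-1})$ query bound holds in this narrower model.

\end{document}
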